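\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{{\mathbb R}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title{Dimension-free change of angles in tent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that the sharp change of angle inequalities in tent spaces hold with constants independent of the dimension, and that half of them hold with the best possible constant $1$. We apply this to sums of dilated balls and to the grand square function.
\end{abstract}

\bigskip

Write $B(x,t)$ for the open Euclidean ball of $\R^n$ with centre $x$ and radius $t$, and $v_n=|B(0,1)|$. If $g$ is locally square integrable on $\R^{n+1}_+$, its conical square function of aperture $\alpha>0$ is
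$$
A^{(\alpha)}g(x)=\bigg(\int_0^\infty\int_{B(x,\alpha t)}|g(t,y)|^2\,\frac{dy\,dt}{t^{n+1}}\bigg)^{1/2}.
$$
For $0<p<\infty$, the tent space of Coifman, Meyer and Stein \cite{cms} is defined by the (quasi-)norm $\|g\|_{T^{p,2}_\alpha}=\|A^{(\alpha)}g\|_p$. They proved that different apertures give equivalent norms. After an estimate with a logarithmic loss in \cite{hnp}, valid also for vector-valued functions, Auscher \cite{Au} obtained the optimal powers of the aperture: for $\alpha\ge1$,
\begin{equation}\label{eq:old}
C(n,p)^{-1}\alpha^{n/\max(p,2)}\|g\|_{T^{p,2}_1}\le \|g\|_{T^{p,2}_\alpha}\le C(n,p)\,\alpha^{n/\min(p,2)}\|g\|_{T^{p,2}_1}.
\end{equation}
Changes of angle have since been studied for weak type norms \cite{Le}, with weights \cite{MP}, on doubling spaces \cite{Am} and with Whitney averages \cite{Ha}. Their effect on the growth in $p$ of square function estimates is examined in \cite{LW}.

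In these results the constants may depend on the dimension. This matters in \eqref{eq:old}, because the main factor is itself exponential in $n$. The proof in \cite{Au} goes through atomic decompositions and interpolation, and does not follow the dependence on $n$. For $p>2$, the classical duality argument uses the uncentred maximal operator, whose norm grows exponentially with $n$ \cite{GM}. The centred operator has dimension-free bounds by a theorem of Stein (see \cite{SS}), and Aldaz \cite{Al} observed, in the setting of sums of balls, that it can be used instead when $\alpha$ is large, for instance $\alpha\ge2n$. We know of no earlier dimension-free bound covering all apertures.

We prove such a bound for every $p$, and we find the exact constant in two of the four inequalities.

\begin{theorem}\label{thm:main}
Let $0<p<\infty$. There is $K_p<\infty$, depending only on $p$, such that for all $n\ge1$, all $\alpha\ge\beta>0$ and all locally square integrable $g$,
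\begin{align}
K_p^{-1}(\alpha/\beta)^{n/2}\|g\|_{T^{p,2}_\beta}&\le\|g\|_{T^{p,2}_\alpha}\le(\alpha/\beta)^{n/p}\|g\|_{T^{p,2}_\beta}&&\text{if }p\le2,\label{eq:small}\\
(\alpha/\beta)^{n/p}\|g\|_{T^{p,2}_\beta}&\le\|g\|_{T^{p,2}_\alpha}\le K_p(\alpha/\beta)^{n/2}\|g\|_{T^{p,2}_\beta}&&\text{if }p\ge2.\label{eq:large}
\end{align}
For $p\le4$ one can take $K_p=K^{|1-2/p|}$ with an absolute constant $K$.

For all $n,p,\alpha,\beta$, the factor $(\alpha/\beta)^{n/p}$ is the best possible, and the other factor is the best possible up to $K_p$. If $p\ne2$, there is no dimension in which $K_p$ can be replaced by $1$.
\end{theorem}

In particular, the two norms are equivalent uniformly in $n$ exactly when $\alpha/\beta=1+O(1/n)$. We do not determine the best value of $K_p$. The case $p=\infty$ is left out because the bounds of \cite{Au} already have constant $1$ there. Replacing $g$ by $|g|^{q/2}$ gives the corresponding theorem for $T^{p,q}$, $0<q<\infty$.

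Throughout, we set
$$
F_\alpha=(A^{(\alpha)}g)^2,\qquad r=p/2,\qquad\text{so that}\qquad \|g\|_{T^{p,2}_\alpha}^2=\|F_\alpha\|_r.
$$
The inequalities with constant $1$ are the case $\Phi(a)=a^r$ of the following statement.

\begin{proposition}\label{prop:phi}
Let $\Phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing with $\Phi(0)=0$, and let $\alpha\ge1$. If $\Phi$ is concave, then
$$
\int_{\R^n}\Phi(F_\alpha)\le\alpha^n\int_{\R^n}\Phi(F_1).
$$
If $\Phi$ is convex, the reverse inequality holds.
\end{proposition}

We give two applications before the proofs. As usual, $\alpha B$ is the ball with the same centre as $B$ and $\alpha$ times its radius.

\begin{corollary}\label{cor:balls}
Let $B_1,\dots,B_N$ be balls in $\R^n$, let $c_i\ge0$, and put $S_\alpha=\sum_ic_i1_{\alpha B_i}$. For $\alpha\ge1$,
\begin{align*}
K_{2r}^{-2}\alpha^n\|S_1\|_r&\le\|S_\alpha\|_r\le\alpha^{n/r}\|S_1\|_r&&\text{if }0<r\le1,\\
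\alpha^{n/r}\|S_1\|_r&\le\|S_\alpha\|_r\le K_{2r}^2\alpha^n\|S_1\|_r&&\text{if }1\le r<\infty.
\end{align*}
\end{corollary}

Indeed, if $B_i=B(y_i,t_i)$, let $|g|^2t^{-n-1}$ be a smooth compactly supported approximation of $\sum c_i\delta_{(t_i,y_i)}$. Then $F_\alpha\to S_\alpha$ almost everywhere, boundedly and with supports in a fixed compact set, and Theorem \ref{thm:main} passes to the limit.

The last inequality is a dimension-free form of the lemma usually attributed to Boman and Bojarski, see \cite{Al,Bo}. The inequalities with constant $1$ are of Kneser--Poulsen type, since dilating the radii amounts, after rescaling, to contracting the centres. Letting $r\to0$ gives $|\bigcup\alpha B_i|\le\alpha^n|\bigcup B_i|$, which is a case of Csik\'os's theorem \cite{Cs}. Comparisons of convex functionals under contractions are proved in \cite{AALMZ} for convolutions of log-concave densities, and in \cite{AL} for Gaussian convolutions.

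\begin{corollary}\label{cor:grand}
For $\lambda>1$, let
$$
G_\lambda g(x)=\bigg(\int_{\R^{n+1}_+}\min\Big(1,\frac t{|x-y|}\Big)^{n\lambda}|g(t,y)|^2\,\frac{dy\,dt}{t^{n+1}}\bigg)^{1/2}.
$$
With constants independent of $n$, one has
\begin{align*}
\|G_\lambda g\|_p&\le C(p,\lambda)\|A^{(1)}g\|_p&&\text{if }0<p<\infty,\ \lambda>\max(1,2/p),\\
\|G_{2/p}\,g\|_{L^{p,\infty}}&\le C(p)\|A^{(1)}g\|_p&&\text{if }0<p<2.
\end{align*}
\end{corollary}

The kernel here is larger than the kernel $(t/(t+|x-y|))^{n\lambda}$ of Stein's grand square function. The second inequality therefore contains the endpoint estimate asked for in \cite{Au}. Estimates of this kind at the critical index go back to Aguilera and Segovia \cite{AS}, and what we add is the independence of $n$.

To prove the corollary, use apertures which double the volume instead of the radius. With $\alpha_k=2^{(k+1)/n}$,
$$
(G_\lambda g)^2\le\sum_{k\ge0}2^{-k\lambda}F_{\alpha_k}.
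$$
The first inequality follows from Theorem \ref{thm:main}, using the triangle inequality in $L^r$ if $r\ge1$ and the subadditivity of $a\mapsto a^r$ if $r\le1$. For the second, let $\lambda=2/p$ and apply Proposition \ref{prop:phi} to the concave, subadditive functions $\min(ca,1)$, $c>0$:
$$
|\{G_\lambda g>1\}|\le\sum_{k\ge0}\int\min(2^{-k\lambda}F_{\alpha_k},1)\le\int\sum_{k\ge0}2^{k+1}\min(2^{-k\lambda}F_1,1)\le C(\lambda)\int F_1^{1/\lambda}.
$$
In the last step we split the sum at $2^k=F_1^{1/\lambda}$ and used $\lambda>1$. Homogeneity gives the other levels.

\medskip

The proof of Theorem \ref{thm:main} uses neither atoms nor interpolation of tent spaces. Besides Proposition \ref{prop:phi}, it rests on a way of transporting a ball onto a larger concentric one. From a point of the small ball, we follow a ray in a random direction until it meets a sphere of suitably chosen random radius.

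Let $\sigma$ be the normalised measure on $S=S^{n-1}$. For $|u|<\rho$ and $\theta\in S$, let
$$
\ell(u,\rho,\theta)=\sqrt{\rho^2-|u|^2+(u\cdot\theta)^2}-u\cdot\theta
$$
be the positive solution of $|u+\ell\theta|=\rho$. For $|u|<t\le R$, define
$$
P_{u,t,R}h(x)=\Big(\frac tR\Big)^nh(x)+\int_t^R\int_Sh\big(x+\ell(u,\rho,\theta)\theta\big)\,d\sigma(\theta)\,\frac{n\rho^{n-1}}{R^n}\,d\rho.
$$
This is an average of $h$ with respect to a probability measure. The map $(u,\theta)\mapsto u+\ell(u,\rho,\theta)\theta$ commutes with orthogonal transformations. So it sends the uniform probability on $B(0,t)\times S$ to the uniform probability on the sphere of radius $\rho$. In polar coordinates this gives, for every Borel $h:\R^n\to[0,\infty]$,
\begin{equation}\label{eq:coupling}
\frac1{v_nR^n}\int_{B(y,R)}h=\frac1{v_nt^n}\int_{B(0,t)}P_{u,t,R}h(y+u)\,du.
\end{equation}
For $h\in C_c(\R^n)$, introduce the lower semicontinuous function
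$$
\cN h(x)=\sup_{|u|<t\le R}P_{u,t,R}|h|(x),
$$
where the supremum is over all three parameters. Note that $|h|\le\cN h\le\|h\|_\infty$.

\begin{proposition}\label{prop:max}
For $1<s<\infty$ there is $N_s<\infty$, depending only on $s$, such that $\|\cN h\|_s\le N_s\|h\|_s$ for all $n\ge1$ and all $h\in C_c(\R^n)$.
\end{proposition}

By \eqref{eq:coupling}, the average of $\cN h$ over any ball dominates the averages of $|h|$ over all larger concentric balls. Letting the small ball shrink to a point shows that Proposition \ref{prop:max} contains Stein's theorem. The proof combines the method of rotations, the Mellin transform as used for maximal functions by Cowling and Mauceri \cite{CM}, and a dyadic decomposition followed by interpolation as in \cite{RdF}. The additional difficulty is the supremum over $u$, which ranges over a set of dimension $n$.

We shall use the following classical formula \cite[Chapter IV, Theorem 4.1]{SW}. If $Y$ is a spherical harmonic of degree $k\ge0$ and $0<\operatorname{Re}z<n$, the Fourier transform of $Y(y/|y|)|y|^{z-n}$, taken with the kernel $e^{-2\pi iy\cdot\zeta}$, is
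\begin{equation}\label{eq:bochner}
i^{-k}\pi^{n/2-z}\,\frac{\Gamma(\frac{k+z}2)}{\Gamma(\frac{n+k-z}2)}\,Y(\zeta/|\zeta|)\,|\zeta|^{-z}.
\end{equation}
Recall also that, for $n\ge3$, the spherical harmonics of degree $k$ form a space of dimension
$$
d_k=\frac{(n+2k-2)\,(n+k-3)!}{k!\,(n-2)!},
$$
on which $-\Delta_S$ acts as multiplication by $k(k+n-2)$. Any basis $(Y_l)$ of this space which is orthonormal in $L^2(\sigma)$ satisfies $\sum_l|Y_l|^2=d_k$.

From now on, all constants are independent of $n$.

\bigskip

{\bf Proof of Proposition \ref{prop:phi}.} By monotone convergence, we may take $g$ bounded with compact support in $\R^{n+1}_+$. Consider the truncations
$$
F_\alpha(x,t)=\int_t^\infty\int_{B(x,\alpha t')}|g(t',y)|^2\,\frac{dy\,dt'}{t'^{\,n+1}}.
$$
As a function of $t$, this is Lipschitz and decreases from $F_\alpha(x)$ to $0$. Let $\Phi'\ge0$ be the right derivative of $\Phi$. With the convention $0\cdot\infty=0$, the change of variable $t\mapsto F_\alpha(x,t)$ gives
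$$
\Phi(F_\alpha(x))=\int_0^\infty\Phi'(F_\alpha(x,t))\int_{B(x,\alpha t)}|g(t,y)|^2\,\frac{dy\,dt}{t^{n+1}}.
$$
Integrate in $x$, use Tonelli's theorem and put $x=y+\alpha tz$:
\begin{equation}\label{eq:chain}
\alpha^{-n}\int_{\R^n}\Phi(F_\alpha)=\int_{\R^{n+1}_+}|g(t,y)|^2\int_{|z|<1}\Phi'\big(F_\alpha(y+\alpha tz,t)\big)\,dz\,\frac{dy\,dt}t.
\end{equation}
If $|z|<1$ and $t'\ge t$, then $B(y+tz,t')\subset B(y+\alpha tz,\alpha t')$, because the centres are at distance at most $(\alpha-1)t'$. Hence
$$
F_\alpha(y+\alpha tz,t)\ge F_1(y+tz,t).
$$
Since $\Phi'$ is nonincreasing in the concave case and nondecreasing in the convex case, it remains to compare \eqref{eq:chain} with the same identity for $\alpha=1$. \qed

\bigskip

{\bf Proof of Proposition \ref{prop:max}.} For $\theta\in S$, set
$$
M_\theta h(x)=\sup_{L>0}\frac1L\int_0^L|h(x+\ell\theta)|\,d\ell,\qquad
\cM_sh=\bigg(\int_S(M_\theta h)^s\,d\sigma(\theta)\bigg)^{1/s}.
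$$
The one-dimensional maximal theorem and Fubini's theorem give $\|\cM_sh\|_s\le C_s\|h\|_s$. If $n=1$, then $\ell=\rho-u\theta\in(0,2R)$, so $\cN h\le|h|+2\cM_sh$ and we are done. Assume $n\ge2$.

Given $\omega\in S$, we write $\eta=\eta(\theta)=\sqrt n\,\omega\cdot\theta$. For integers $l\ge1$,
\begin{equation}\label{eq:moments}
\int_S\eta^{2l}\,d\sigma=\frac{n^l\cdot1\cdot3\cdots(2l-1)}{n(n+2)\cdots(n+2l-2)}\le1\cdot3\cdots(2l-1).
\end{equation}
In particular, by H\"older's inequality and uniformly in $\omega$,
\begin{equation}\label{eq:holder}
\int_S(1+\eta^2)M_\theta h(x)\,d\sigma(\theta)\le C_s\,\cM_sh(x).
\end{equation}

On the real line we use the Fourier transform $\hat\psi(\lambda)=\int\psi(v)e^{-i\lambda v}dv$. Fix $\psi_0$ such that $\hat\psi_0$ is smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $j\ge1$, let $\hat\psi_j(\lambda)=\hat\psi_0(2^{-j}\lambda)-\hat\psi_0(2^{1-j}\lambda)$. Put $f_{x,\theta}(v)=h(x+e^v\theta)$ and define, for $j\ge0$ with $2^j\le n$,
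$$
T_jh(x)=\sup\bigg|\int_S(1+\eta^2)\,(f_{x,\theta}*\psi_j)\big(c-\arsinh(\epsilon\eta)\big)\,d\sigma(\theta)\bigg|,
$$
where the supremum is over $c\in\R$, $\omega\in S$ and $0\le\epsilon\le2^{-j/2}$. The expression inside is the convolution of $h$ with an integrable kernel on $\R^n$, and it is continuous in the parameters when $h\in C_c(\R^n)$. We may thus restrict the parameters to a countable dense set, and regard $T_j$ as a sublinear operator on the Lebesgue spaces.

We shall prove, for $h\in C_c(\R^n)$, the pointwise bound
\begin{equation}\label{eq:pointwise}
\cN h\le|h|+C_s\cM_sh+C\sum_{2^j\le n}T_j|h|,
\end{equation}
and, for $2^j\le n$, $1<s<\infty$ and every $\nu\ge1$, the norm bounds
\begin{align}
\|T_jh\|_s&\le C_s\,2^j\|h\|_s,\label{eq:crude}\\
\|T_jh\|_2&\le C_\nu\,2^{-j\nu}\|h\|_2.\label{eq:decay}
\end{align}
These imply the proposition. Indeed, if $s\ne2$, choose $s_0\in(1,\infty)$ with $s$ strictly between $s_0$ and $2$. Marcinkiewicz interpolation between \eqref{eq:crude} for $s_0$ and \eqref{eq:decay} with $\nu$ large gives $\|T_jh\|_s\le C_s2^{-j}\|h\|_s$. For $s=2$ this is \eqref{eq:decay} itself. We can then sum in \eqref{eq:pointwise}.

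\medskip

{\it Proof of \eqref{eq:pointwise}.} Let $h\ge0$, fix $x$ and $|u|<t\le R$, and choose $\omega\in S$ with $u=|u|\omega$. Put
$$
\kappa=\frac R{\sqrt n},\qquad\xi=\frac{|u|}R\,\eta,\qquad\tau=\frac{\rho^2-|u|^2}{\kappa^2},\qquad\tau^*=\frac{R^2-|u|^2}{\kappa^2}\le n.
$$
Then $|\xi|\le|\eta|$ and
\begin{equation}\label{eq:ell}
\ell=\kappa\big(\sqrt{\tau+\xi^2}-\xi\big)=\kappa\sqrt\tau\,\exp\big(-\arsinh(\xi/\sqrt\tau)\big).
\end{equation}
For $0<\tau<\tau^*$,
$$
\frac{n\rho^{n-1}}{R^n}\,d\rho=\frac12\Big(1-\frac{\tau^*-\tau}n\Big)^{\frac{n-2}2}d\tau\le\frac e2\,e^{-(\tau^*-\tau)/2}\,d\tau.
$$
Splitting the range of $\tau$ into unit intervals and summing a geometric series, we obtain
$$
P_{u,t,R}h(x)\le h(x)+C\max_{0\le m<n}J_m,\qquad J_m=\int_S\int_m^{m+1}h(x+\ell\theta)\,d\tau\,d\sigma(\theta),
$$
where $m$ is an integer and $\ell$ is given by \eqref{eq:ell}.

For $0<\tau<1$ we have $0<\ell\le\kappa(1+2|\xi|)$ and
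$$
d\tau=2\kappa^{-1}\sqrt{\tau+\xi^2}\,d\ell\le2\kappa^{-1}(1+|\xi|)\,d\ell.
$$
The inner integral in $J_0$ is therefore at most $C(1+\eta^2)M_\theta h(x)$. By \eqref{eq:holder}, $J_0\le C_s\cM_sh(x)$.

Let now $m\ge1$. For $m\le\tau\le m+1$,
$$
\frac{\partial\log\ell}{\partial\tau}=\frac1{2\sqrt{\tau+\xi^2}\,\big(\sqrt{\tau+\xi^2}-\xi\big)}=\frac1{2\tau}\Big(1+\frac\xi{\sqrt{\tau+\xi^2}}\Big).
$$
The second expression is at most $1/m$. The first is at least $1/(4(\tau+\xi^2))$, hence at least $1/(8m(1+\eta^2))$. At $\tau=m$, the value of $\log\ell$ is
$$
v_\theta=c-\arsinh(\epsilon\eta),\qquad\text{with}\quad c=\log(\kappa\sqrt m),\quad\epsilon=\frac{|u|}{R\sqrt m}\le m^{-1/2}.
$$
Taking $\log\ell$ as the variable, we get
$$
J_m\le8\int_S(1+\eta^2)\,m\int_0^{1/m}f_{x,\theta}(v_\theta+v)\,dv\,d\sigma(\theta).
$$
Fix a Schwartz function $\varphi\ge1_{[-1,1]}$ on $\R$ with $\hat\varphi$ supported in $[-\frac12,\frac12]$, and let $\varphi_m(v)=m\varphi(mv)$. Since $\sum_{2^j\le m}\hat\psi_j=1$ on $[-m/2,m/2]$,
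$$
m\int_0^{1/m}f_{x,\theta}(v_\theta+v)\,dv\le(f_{x,\theta}*\varphi_m)(v_\theta)=\sum_{2^j\le m}\int_\R\varphi_m(v)\,(f_{x,\theta}*\psi_j)(v_\theta-v)\,dv.
$$
Here $\epsilon\le2^{-j/2}$ in each term, and the translation by $v$ only changes $c$. Thus $J_m\le8\|\varphi\|_1\sum_{2^j\le m}T_jh(x)$, which proves \eqref{eq:pointwise}.

\medskip

{\it Proof of \eqref{eq:crude}.} For every $a\in\R$,
$$
\int_a^{a+1}|f_{x,\theta}(v)|\,dv=\int_{e^a}^{e^{a+1}}|h(x+\ell\theta)|\,\frac{d\ell}\ell\le eM_\theta h(x).
$$
Since $|\psi_j(v)|\le C2^j(1+|v|)^{-2}$, it follows that $|f_{x,\theta}*\psi_j|\le C2^jM_\theta h(x)$ on $\R$. By \eqref{eq:holder}, $T_jh\le C_s2^j\cM_sh$.

\medskip

{\it Proof of \eqref{eq:decay}.} In view of \eqref{eq:crude}, we may assume that $h\in C_c^\infty(\R^n)$ and that $\Lambda=2^j$ satisfies $4\le\Lambda\le n$. Below, $\lambda$ ranges over
$$
I=\{\lambda\in\R:\ \Lambda/2\le|\lambda|\le2\Lambda\},
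$$
which contains the support of $\hat\psi_j$. The derivative $f_{x,\theta}'$ is a Schwartz function. Put $U_\lambda(x,\theta)=(i\lambda)^{-1}\widehat{f'_{x,\theta}}(\lambda)$. Integrating by parts, we have
\begin{gather}
(f_{x,\theta}*\psi_j)(v)=\frac1{2\pi}\int_I\hat\psi_j(\lambda)\,U_\lambda(x,\theta)\,e^{i\lambda v}\,d\lambda,\label{eq:mellin}\\
U_\lambda(x,\theta)=\lim_{\delta\downarrow0}\int_0^\infty h(x+\ell\theta)\,\ell^{\delta-i\lambda}\,\frac{d\ell}\ell,\notag
\end{gather}
the limit being uniform in $\theta$.

Let $\Pi_k$ be the orthogonal projection of $L^2(\sigma)$ onto the spherical harmonics of degree $k$, and let $Y$ be one of them. With $z=\delta-i\lambda$,
$$
\int_SY(\theta)\int_0^\infty h(x+\ell\theta)\,\ell^z\,\frac{d\ell}\ell\,d\sigma(\theta)=\frac{\Gamma(n/2)}{2\pi^{n/2}}\int_{\R^n}h(x+y)\,Y(y/|y|)\,|y|^{z-n}\,dy.
$$
For small $\delta$, compute the $L^2(dx)$ norm of this function by \eqref{eq:bochner} and Plancherel's theorem. Sum the squares over a real orthonormal basis $(Y_l)$, using $\sum_l|Y_l|^2=d_k$, and let $\delta\to0$. Fatou's lemma gives
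\begin{equation}\label{eq:plancherel}
\bigg(\int_{\R^n}\|\Pi_kU_\lambda(x,\cdot)\|_{L^2(\sigma)}^2\,dx\bigg)^{1/2}\le b_k(\lambda)\|h\|_2,
\end{equation}
where
$$
b_k(\lambda)=\sqrt{d_k}\ \frac{\Gamma(\frac n2)\,\big|\Gamma(\frac{k+i\lambda}2)\big|}{2\,\big|\Gamma(\frac{n+k+i\lambda}2)\big|}.
$$
Next, let
$$
\Omega(\eta)=(1+\eta^2)e^{-i\lambda\arsinh(\epsilon\eta)},\qquad a_k=\sup\|\Pi_k\Omega\|_{L^2(\sigma)},
$$
where $\Omega$ is viewed as a function on $S$ and the supremum is over $\lambda\in I$, $\omega\in S$ and $0\le\epsilon\le\Lambda^{-1/2}$. Insert \eqref{eq:mellin} in the definition of $T_j$ and apply the Cauchy--Schwarz inequality in each degree:
$$
T_jh(x)\le C\int_I\sum_{k\ge0}a_k\,\|\Pi_kU_\lambda(x,\cdot)\|_{L^2(\sigma)}\,d\lambda.
$$
The parameters $c,\omega,\epsilon$ no longer appear. By Minkowski's inequality and \eqref{eq:plancherel},
\begin{equation}\label{eq:sum}
\|T_jh\|_2\le C\Lambda\,\sup_{\lambda\in I}\sum_{k\ge0}a_kb_k(\lambda)\ \|h\|_2.
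\end{equation}
We show that $a_k$ is small for $k>\Lambda^{5/4}$, and that $b_k(\lambda)$ is small for $k\le\Lambda^{5/4}$.

All derivatives of positive order of $\arsinh$ are bounded on $\R$, and $\epsilon|\lambda|\le2\Lambda^{1/2}$. So the chain rule gives
$$
|\Omega^{(l)}(\eta)|\le C_l\,\Lambda^{l/2}(1+\eta^2),\qquad l\ge0.
$$
On functions of $\eta$, the operator $n^{-1}\Delta_S$ acts as
$$
\mathcal L=\Big(1-\frac{\eta^2}n\Big)\frac{d^2}{d\eta^2}-\frac{n-1}n\,\eta\,\frac d{d\eta}.
$$
For an integer $q\ge0$, $\mathcal L^q$ has order $2q$, and its coefficients are polynomials whose degrees and coefficients are bounded in terms of $q$ alone. By \eqref{eq:moments}, $\|\mathcal L^q\Omega\|_{L^2(\sigma)}\le C_q\Lambda^q$. The eigenvalue of $-n^{-1}\Delta_S$ in degree $k$ is $k(k+n-2)/n\ge k/2$. Consequently
\begin{equation}\label{eq:ak}
a_k\le C\quad(k\ge0),\qquad a_k\le C_q(\Lambda/k)^q\quad(k\ge1).
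\end{equation}

To estimate $b_k(\lambda)$, we start from $\lambda=0$ and $k\ge1$. The log-convexity of $\Gamma$ gives $\Gamma(\frac n2)^2\le\frac2{n-1}\Gamma(\frac{n+1}2)^2$, so $b_1(0)^2\le\frac{\pi n}{2(n-1)}\le\pi$. Also $b_2(0)^2=d_2/n^2\le1$, and
$$
\frac{b_{k+2}(0)^2}{b_k(0)^2}=\frac{k^2}{(k+1)(k+2)}\cdot\frac{n+2k+2}{n+2k-2}\cdot\frac{(n+k-1)(n+k-2)}{(n+k)^2}\le\frac k{k+1},
$$
because the middle factor is at most $(k+2)/k$. Hence $b_k(0)\le2$ for all $k\ge1$.

Now use the product formula
$$
|\Gamma(a+ib)|^2=\Gamma(a)^2\prod_{l\ge0}\Big(1+\frac{b^2}{(a+l)^2}\Big)^{-1},\qquad a>0.
$$
Let $\phi(a)=\log(1+\lambda^2/a^2)$, which is positive and decreasing. As $\Lambda$ is an even integer and $\Lambda\le n$, we find for $k\ge1$
$$
2\log\frac{b_k(0)}{b_k(\lambda)}=\sum_{l\ge0}\phi(k+2l)-\sum_{l\ge0}\phi(n+k+2l)\ge\sum_{0\le l<\Lambda/2}\phi(k+2l).
$$
In particular $b_k(\lambda)\le2$. If moreover $k\le\Lambda^{5/4}$, then $k+2l\le2\Lambda^{5/4}$ in the last sum, so each of its $\Lambda/2$ terms is at least $\log(1+\Lambda^{-1/2}/16)\ge\Lambda^{-1/2}/32$. Finally, the degree $0$ is controlled by the degree $2$: since $d_2\ge n^2/2$ and $2\le|\lambda|\le2n$,
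$$
\frac{b_2(\lambda)}{b_0(\lambda)}=\frac{\sqrt{d_2}\,|\lambda|}{|n+i\lambda|}\ge\frac13.
$$
We have shown that, for $\lambda\in I$,
\begin{equation}\label{eq:bk}
b_k(\lambda)\le2\quad(k\ge1),\qquad b_k(\lambda)\le6\,e^{-\sqrt\Lambda/128}\quad(0\le k\le\Lambda^{5/4}).
\end{equation}
By \eqref{eq:ak} and \eqref{eq:bk}, for every $q\ge2$,
$$
\sum_{k\ge0}a_kb_k(\lambda)\le C\Lambda^{5/4}e^{-\sqrt\Lambda/128}+C_q\Lambda^{(5-q)/4}.
$$
Together with \eqref{eq:sum}, this proves \eqref{eq:decay} and the proposition. \qed

\bigskip

{\bf Proof of Theorem \ref{thm:main}.} If $\tilde g(t,y)=\beta^{n/2}g(t/\beta,y)$, then $A^{(\alpha)}g=A^{(\alpha/\beta)}\tilde g$ for all $\alpha>0$. So we may take $\beta=1\le\alpha$. Proposition \ref{prop:phi} gives the two inequalities with the factor $\alpha^{n/p}$, and equality when $p=2$.

For the other two, monotone convergence allows us to assume that $g$ is bounded with compact support in $\R^{n+1}_+$. Then $F_1$ and $F_\alpha$ belong to $C_c(\R^n)$. Suppose that two Borel functions $w,W:\R^n\to[0,\infty]$ satisfy
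\begin{equation}\label{eq:hyp}
P_{u,t,\alpha t}\,w\le W\qquad\text{whenever }|u|<t.
\end{equation}
By \eqref{eq:coupling}, $\int_{B(y,\alpha t)}w\le\alpha^n\int_{B(y,t)}W$ for all $(t,y)$. Multiplying by $|g(t,y)|^2t^{-n-1}$ and integrating, we obtain
\begin{equation}\label{eq:transfer}
\int F_\alpha w\le\alpha^n\int F_1W.
\end{equation}
In the same way, if the inequality in \eqref{eq:hyp} is reversed, then so is \eqref{eq:transfer}.

Let $p>2$, so that $r>1$, and let $r'$ be the conjugate exponent. Take $w=F_\alpha^{r-1}$ and $W=\cN w$. By \eqref{eq:transfer}, H\"older's inequality and Proposition \ref{prop:max},
$$
\|F_\alpha\|_r^r\le\alpha^n\|F_1\|_r\|\cN w\|_{r'}\le N_{r'}\,\alpha^n\|F_1\|_r\|F_\alpha\|_r^{r-1}.
$$
This proves \eqref{eq:large} with $K_p=N_{r'}^{1/2}$. For $s\ge2$, Jensen's inequality gives $\cN h\le(\cN|h|^{s/2})^{2/s}$, so we can take $N_s=N_2^{2/s}$. Hence $K_p=N_2^{1-2/p}$ is admissible when $2<p\le4$.

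Let $p<2$, so that $r<1$. Take
$$
h=F_\alpha^{r/2},\qquad\gamma=\frac{2(1-r)}r,\qquad w=h^{-\gamma}=F_\alpha^{r-1},\qquad W=(\cN h)^{-\gamma},
$$
with $0^{-\gamma}=\infty$. By Jensen's inequality, $P_{u,t,\alpha t}\,w\ge(P_{u,t,\alpha t}\,h)^{-\gamma}\ge W$. The reversed form of \eqref{eq:transfer} gives
$$
\alpha^n\int F_1W\le\int F_\alpha w=\int F_\alpha^r.
$$
On the set where $F_1>0$ we have $0<h\le\cN h<\infty$, and thus $0<W<\infty$. Since $W^{-r/(1-r)}=(\cN h)^2$, H\"older's inequality on this set and Proposition \ref{prop:max} give
$$
\int F_1^r\le\Big(\int F_1W\Big)^r\Big(\int(\cN h)^2\Big)^{1-r}\le\alpha^{-nr}N_2^{2(1-r)}\int F_\alpha^r.
$$
This proves \eqref{eq:small} with $K_p=N_2^{(1-r)/r}=N_2^{2/p-1}$. In both cases we can take $K=N_2$.

It remains to check optimality. Concentrate $g$ near one point, as in the proof of Corollary \ref{cor:balls} with a single ball. Then $\|F_\alpha\|_r/\|F_1\|_r\to\alpha^{n/r}$, so the factor $\alpha^{n/p}$ cannot be improved.

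For the other factor, let $\zeta\in\R^n$, let $Q$ be a cube, and choose
$$
|g(t,y)|^2=\delta^{-1}1_{[1,1+\delta]}(t)\,1_Q(y)\,\big(1+\cos(\zeta\cdot y)\big).
$$
Denote by $\chi(\zeta)$ the average of $\cos(\zeta\cdot y)$ over $y\in B(0,1)$. As $\delta\to0$, $F_\alpha$ converges boundedly to a function which is at most $2v_n\alpha^n$. Outside the $\alpha$-neighbourhood of $\partial Q$, this function equals
$$
v_n\alpha^n\,1_Q(x)\,\big(1+\chi(\alpha\zeta)\cos(\zeta\cdot x)\big).
$$
Now let the side of $Q$ tend to infinity. For $\zeta=0$ we get $\|F_\alpha\|_r/\|F_1\|_r\to\alpha^n$, which shows optimality up to $K_p$. Next, $\chi$ is a radial Bessel function, whose zeros along a ray are isolated and do exist. We can therefore choose $\zeta$ and $\alpha>1$ with $\chi(\zeta)=0\ne\chi(\alpha\zeta)$. Then
$$
\frac{\|F_\alpha\|_r}{\|F_1\|_r}\longrightarrow\alpha^n\bigg(\frac1{2\pi}\int_0^{2\pi}\big(1+\chi(\alpha\zeta)\cos v\big)^r\,dv\bigg)^{1/r}.
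$$
By the strict form of Jensen's inequality, the limit is larger than $\alpha^n$ if $r>1$ and smaller than $\alpha^n$ if $r<1$. So $K_p$ cannot be replaced by $1$ when $p\ne2$. \qed

\end{document}
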